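\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{example}{\textbf{Example}}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\EE{\mathbb E}
\newcommand\pM{{\partial M}}
\newcommand\vol{\operatorname{vol}}
\newcommand\tr{\operatorname{tr}}
\newcommand\HH{\mathcal H}
\newcommand\eps{\varepsilon}
\newcommand\lto{\rightsquigarrow}

\title[The critical window for boundary traces]{The critical window for completeness of boundary traces of eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the boundary traces of the Dirichlet or Neumann eigenfunctions with frequencies in a window $[\lambda-w,\lambda]$ of fixed width. Assuming that periodic billiard trajectories have measure zero, we find the limiting singular value distribution of their matrix of Fourier coefficients. It is governed by a sine kernel sampled at the reflection times of a billiard trajectory. We deduce the exact width at which the traces become asymptotically complete, and we show that the billiard is ergodic if and only if all microlocal truncations of the matrix have asymptotically maximal rank. The square matrix is never approximately unitary: for Sinai billiards with finite horizon, the proportion of its singular values below $\eps$ is of order $1/\log(1/\eps)$.
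\end{abstract}

\maketitle

\section{Introduction and main results}

Let $(M,g)$ be a compact connected Riemannian manifold of dimension $n\ge2$ with smooth nonempty boundary. Let $\{u_j\}$ be an orthonormal basis of eigenfunctions of the positive Laplacian, $\Delta u_j=\lambda_j^2u_j$, with the Dirichlet or the Neumann boundary condition. Write $d_n$ for the exterior normal derivative and $Z=\{(y,\eta)\in T^*\pM:|\eta|<1\}$. The boundary traces $e_j$, and a function $\gamma$ on $Z$, are defined by
$$\begin{cases}
e_j=\lambda_j^{-1}d_nu_j|_{\pM},\quad \gamma=(1-|\eta|^2)^{1/2} & \text{(Dirichlet)},\\
e_j=u_j|_{\pM},\quad \gamma=(1-|\eta|^2)^{-1/2} & \text{(Neumann)}.
\end{cases}$$

Our starting point is the completeness identity found by B\"acker, F\"urstberger, Schubert and Steiner \cite{BFSS} and proved by Han, Hassell, Hezari and Zelditch \cite{HHHZ}. In its semiclassical form it says that, if $\hat\rho=1$ near $0$ and $\hat\rho$ has small support, then microlocally in $Z$ the operator
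\begin{equation}\label{eq:HHHZ}
\frac\pi2\sum_j\rho(\lambda-\lambda_j)\langle\cdot,e_j\rangle e_j
\end{equation}
is pseudodifferential with principal symbol $\gamma$. Such a $\rho$ is necessarily wide, so the sum involves many more traces than there are dimensions to fill. We ask how many are really needed.

Let $\phi_k$ be an orthonormal basis of eigenfunctions of $\Delta_\pM$, with eigenvalues $\Lambda_k^2$. Let $\HH_\lambda$ be the span of those with $\Lambda_k<\lambda$, and $d_\lambda=\dim\HH_\lambda$. For fixed $w>0$ consider the matrix
$$U_\lambda=\big(\langle e_j,\phi_k\rangle\big)_{\Lambda_k<\lambda,\ \lambda-w\le\lambda_j\le\lambda},$$
regarded as a map into $\HH_\lambda$. In \cite[\S1.2]{HHHZ} it is proposed, as a heuristic, that $U_\lambda$ is close to unitary when $w$ is chosen to make it square, and that it resembles a random unitary matrix when the billiard is ergodic. We determine the limiting singular value distribution of $U_\lambda$, and with it the extent to which this picture is correct.

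\emph{We assume throughout that the periodic billiard trajectories have measure zero in $S^*M$.} This is automatic if the billiard flow is ergodic. By Ivrii's two-term Weyl law \cite{I,SV}, $U_\lambda$ then has $(w/w_0+o(1))d_\lambda$ columns, where
$$w_0=2\pi\,\frac{\vol(Z)}{\vol(S^*M)}.$$
We call $w_0$ the critical width. For a surface, $w_0=2|\pM|/|M|$.

Let $\beta$ be the billiard map on $Z$, let $\ell(z)$ be the length of the chord from $z$ to $\beta z$, and let $\mu$ be the normalized symplectic volume. For almost every $z$, all the points $z_k=\beta^kz$, $k\in\ZZ$, are defined, correspond to transversal reflections, and are distinct. The reflection times are given by $t_0=0$ and $t_{k+1}-t_k=\ell(z_k)$. A bar denotes the Birkhoff average under $\beta$. Thus $\bar\ell(z)=\lim t_k/k>0$ is the mean free path of the trajectory of $z$. Santal\'o's formula gives
\begin{equation}\label{eq:santalo}
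\int_Z\bar\ell\,d\mu=\int_Z\ell\,d\mu\le\frac{2\pi}{w_0},
\end{equation}
with equality exactly when almost every geodesic meets $\pM$.

We allow the rows of $U_\lambda$ to be rescaled or truncated. Put $h=\lambda^{-1}$, and let $\Psi$ be the class of semiclassical pseudodifferential operators of order zero on $\pM$ with compact microsupport in $Z$. By a \emph{cutoff} we mean an operator $\chi(h^2\Delta_\pM)\in\Psi$ with $\chi\in C_c^\infty((-1,1))$. A \emph{weight} is a real function $a\in C^\infty(Z)$. An operator $A$ on $\HH_\lambda$, extended by zero, \emph{quantizes} $a$ if $\chi(h^2\Delta_\pM)A$ lies in $\Psi$ and has principal symbol $\chi(|\eta|^2)a$ for every cutoff. The main examples are $a=1$, the correction $a=\gamma^{-1/2}$ suggested by \eqref{eq:HHHZ}, and compactly supported $a$. Put $b=a\gamma^{1/2}$ and
\begin{equation}\label{eq:G}
G_z(k,l)=\frac4\pi\,b(z_k)\,b(z_l)\,\frac{\sin\big(w(t_k-t_l)/2\big)}{t_k-t_l},\qquad k,l\in\ZZ,
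\end{equation}
where the quotient equals $w/2$ for $k=l$.

\begin{theorem}[Limit law]\label{thm:law}
Let $A$ quantize the weight $a$. For almost every $z$, the eigenvalue distribution of $(G_z(k,l))_{1\le k,l\le m}$ converges weakly, as $m\to\infty$, to a probability measure $\nu_z$. As $\lambda\to\infty$, the eigenvalue distribution of $AU_\lambda U_\lambda^*A^*$ on $\HH_\lambda$ converges weakly to
$$\nu_{a,w}=\int_Z\nu_z\,d\mu(z).$$
\end{theorem}

The number $r(a,w)=\nu_{a,w}((0,\infty))$ is the asymptotic rank of $AU_\lambda$, that is,
$$r(a,w)=\lim_{\eps\to0}\ \limsup_{\lambda\to\infty}\ d_\lambda^{-1}\#\{\text{singular values of }AU_\lambda\text{ above }\eps\},$$
and the same holds with $\liminf$. We call the traces in the window \emph{asymptotically complete} if $r(1,w)=1$. This means that for every $\delta>0$ and large $\lambda$, each $\phi$ in some subspace of $\HH_\lambda$ of codimension at most $\delta d_\lambda$ is the projection of a sum $\sum c_je_j$ over the window with $\|c\|_{\ell^2}\le C_\delta\|\phi\|$. We call them \emph{asymptotically independent} if $r(1,w)=w/w_0$.

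\begin{theorem}[The threshold for completeness]\label{thm:rank}
For every weight $a$ and every $w>0$,
$$r(a,w)=\int_Z\min\Big(\overline{1_{\{a\ne0\}}},\ \frac{w\bar\ell}{2\pi}\Big)\,d\mu .$$
In particular, the traces are asymptotically complete if and only if $w\bar\ell\ge2\pi$ almost everywhere.
\end{theorem}

Counting rows and columns gives $r(a,w)\le\min(\mu\{a\ne0\},w/w_0)$, and for a random matrix one expects equality. For boundary traces, equality is equivalent to ergodicity.

\begin{corollary}[Completeness and ergodicity]\label{cor:erg}
The billiard flow is ergodic if and only if $r(a,w)=\min(\mu\{a\ne0\},w/w_0)$ for all $a$ and $w$. In that case the traces are asymptotically complete exactly when $w\ge w_0$, and asymptotically independent exactly when $w\le w_0$.
\end{corollary}

So in the ergodic case the traces in the critical window do form an asymptotic basis. However, no weight makes this basis orthonormal.

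\begin{theorem}[Failure of unitarity]\label{thm:notunitary}
There is no weight $a$ for which $\nu_{a,w_0}=\delta_1$.
\end{theorem}

For strongly chaotic billiards the failure is severe. Suppose that the flow is ergodic, so that $\bar\ell=2\pi/w_0$. Let $n_\tau$ be the number of reflections in a time interval of length $\tau\bar\ell$, viewed as a random variable on $S^*M$ with normalized Liouville measure.

\begin{theorem}[Small singular values]\label{thm:dyson}
Assume that the flow is ergodic, that $\inf\ell>0$, and that for some $\sigma>0$
\begin{equation}\label{eq:diff}
\EE(n_\tau-\tau)^2\sim\sigma^2\tau,\qquad \EE(n_\tau-\tau)^4=O(\tau^2),\qquad\tau\to\infty.
\end{equation}
Let $a^2\gamma$ and $\log|a|$ be integrable; for instance, $a=1$ or $a=\gamma^{-1/2}$. Let $p(\eps)=\nu_{a,w_0}([0,\eps^2])$ be the limiting proportion of singular values below $\eps$. Then there are $c,C>0$ such that, as $\eps\to0$,
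$$\frac{c}{\log(1/\eps)}\le p(\eps)\le\frac{C}{\log(1/\eps)},\qquad
\int_\eps^1p(s)\,\frac{ds}s\sim\sigma^2\log\log\frac1\eps .$$
\end{theorem}

For comparison, $p$ vanishes near $0$ for a unitary matrix, and $p(\eps)$ is of order $\eps$ for a normalized square Gaussian matrix.

\begin{remark}
The hypotheses of Theorem~\ref{thm:dyson} hold for Sinai billiards with finite horizon on a flat two-torus. There $\ell$ is bounded above and below, and $t_k-k\bar\ell$ satisfies the central limit theorem \cite{Y,CM} with convergence of all moments \cite{MT}. The variance is positive, since otherwise $\ell-\bar\ell$ would be a coboundary, whereas the flow is mixing \cite{CM}. Inverting $k\mapsto t_k$ gives \eqref{eq:diff}.
\end{remark}

\begin{remark}
At the other extreme, let $M$ be a strictly convex analytic plane domain with positive boundary curvature; our standing assumption is then satisfied \cite{SV}. Lazutkin's caustics \cite{Laz} give $\operatorname{ess\,inf}\bar\ell=0$. Hence \emph{no} window of bounded width is asymptotically complete.
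\end{remark}

These theorems describe all but $o(d_\lambda)$ of the singular values. They say nothing about the smallest one.

\subsection{Application to inverse spectral problems}

The proof of Theorem~\ref{thm:law} works one trajectory at a time. It therefore shows that a very thin part of the boundary spectral data determines the billiard.

\begin{theorem}\label{thm:inverse}
Let $M_1$ and $M_2$ be as above, with the same boundary, induced metric and type of boundary condition. Suppose that for some $w>0$ and some sequence $\lambda\to\infty$, however sparse, they have the same eigenvalues $\lambda_j\in[\lambda-w,\lambda]$ and the same corresponding traces $e_j$. Then their billiard maps and chord lengths agree almost everywhere.
\end{theorem}

If both manifolds are simple surfaces, their boundary distance functions then agree, so they are isometric by the theorem of Pestov and Uhlmann \cite{PU}. The boundary control method \cite{BK,KKL} needs no dynamical hypothesis, but it uses all, or all but finitely many, of the data.

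\subsection{Related mathematical literature}

The closest earlier result is \eqref{eq:HHHZ}. It corresponds to the diagonal of \eqref{eq:G}, since the support condition on $\hat\rho$ removes all the reflections. The contributions of later reflections to the boundary trace of the wave kernel were computed by Hezari and Zelditch \cite{HZ}. Barnett \cite{B} proved quasi-orthogonality of Dirichlet traces with nearby eigenvalues. Barnett and Hassell \cite{BH}, and with Tacy \cite{BHT} in the Neumann case, proved operator norm bounds for windows of bounded width. These bound the largest singular value, whereas completeness concerns the small ones.

Quantum ergodicity of boundary traces \cite{GL,HaZe,Bur} describes individual traces, and gives a consequence of ergodicity. Corollary~\ref{cor:erg} concerns their span, and gives an equivalence. In this respect it is closer to Zelditch's work on transition amplitudes \cite{Z}.

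Several ideas below come from elsewhere. We use the classical Gaussian beam construction \cite{R,KKL,KS}, and a Rellich identity as in \cite{BHT}. The threshold $w\bar\ell=2\pi$ is the Nyquist rate of sampling theory \cite{La}. The relation between logarithmic energy and number variance is familiar for log-gases \cite{Me,Le}. A singularity like that of Theorem~\ref{thm:dyson} was first found by Dyson \cite{D} in a disordered chain.

\section{Boundary traces along a billiard trajectory}

Put $P=\sqrt\Delta$ and $H=(\Delta-\lambda^2)/(2\lambda)$. Let $\Gamma u=h\,d_nu|_\pM$ in the Dirichlet case and $\Gamma u=u|_\pM$ in the Neumann case. In a bounded window $\Gamma u_j$ is $e_j$ times a scalar $1+O(h)$, so we may use $\Gamma u_j$ in place of $e_j$. A \emph{window function} is a bounded, compactly supported function $f$ on $\R$ with finitely many discontinuities. We set
$$K_f=\Gamma f(P-\lambda)\Gamma^*=\sum_jf(\lambda_j-\lambda)\langle\cdot,\Gamma u_j\rangle\Gamma u_j,\qquad
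\check f(t)=\frac1{2\pi}\int f(\tau)e^{it\tau}d\tau .$$
Norms are $L^2$ norms, and inner products are linear in the first slot.

\subsection{A trace estimate}

\begin{lemma}\label{lem:trace}
For $A\in\Psi$ and $u$ in the domain of $\Delta$, we have $\|A\Gamma u\|\le C(\|u\|+\|Hu\|)$. In particular $AK_fA'$ is uniformly bounded for $A,A'\in\Psi$.
\end{lemma}

\begin{proof}
Let $\|u\|+\|Hu\|\le1$. Then $(h^2\Delta-1)u=O(h)$ and $h\nabla u=O(1)$. Elliptic regularity gives the crude bound $\|\Gamma u\|=O(h^{-1/2})$. Since $A=A\chi+O(h^\infty)$ for some cutoff $\chi$, it suffices to treat $A=\chi$.

In Fermi coordinates $(r,y)$ we have $\Delta=-\partial_r^2+\Delta_r$ modulo first order terms. Here $\Delta_r$ is tangential and symmetric on $L^2(\pM)$, with $\Delta_0=\Delta_\pM$. Let $v=\psi(r)\chi u$, where $\psi$ is supported in the collar and equals $1$ near $0$. The first order terms and the commutators with $\psi\chi$ contribute $O(h)$, so
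$$F:=(-h^2\partial_r^2+h^2\Delta_r-1)v=O(h)\quad\text{in }L^2 .$$
With norms on $\pM$, put $\mathcal E(r)=\|h\partial_rv\|^2+\langle(1-h^2\Delta_r)v,v\rangle$. Then
$$\mathcal E'(r)=-2\operatorname{Re}\langle h^{-1}F,h\partial_rv\rangle-\langle h^2(\partial_r\Delta_r)v,v\rangle .$$
Integrating in $r$ gives $\mathcal E(0)=O(1)$. By the support property of $\chi$, we also have $\mathcal E(0)\ge\|h\partial_rv(0)\|^2+c\|v(0)\|^2$ with $c>0$.
\end{proof}

\subsection{Gaussian beams}

For $z=(y,\eta)\in Z$, let $c_z\in L^2(\pM)$ be the normalized coherent state
$$c_z(y')=\text{const}\cdot\exp\Big(\frac ih\langle\eta,\exp_y^{-1}y'\rangle-\frac{d(y,y')^2}{2h}\Big),$$
smoothly cut off to a fixed neighbourhood of $y$.

Fix $z$ such that the points $z_k=(y_k,\eta_k)$ are all defined, transversal and distinct, and $t_k\to\pm\infty$ as $k\to\pm\infty$. Write $\gamma_k=\gamma(z_k)$. Parametrize the trajectory by arc length $s\in\R$, and let $D=-i\,d/ds$. The next lemma embeds $L^2(\R)$ approximately in $L^2(M)$, in such a way that $H$ becomes $D$ and $\Gamma$ becomes sampling at the times $t_k$.

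\begin{lemma}\label{lem:beams}
There are linear maps $Q=Q_h$ from $C_c^\infty(\R)$ to the domain of $\Delta$, and functions $\varphi_k$ on $\pM$ with semiclassical wave front set $\{z_k\}$, such that $\varphi_0=c_z+o(1)$ and, as $h\to0$,
\begin{enumerate}[(i).]
\item $\langle Q\theta,Q\theta_1\rangle\to\langle\theta,\theta_1\rangle_{L^2(\R)}$ and $\langle\varphi_k,\varphi_l\rangle\to\delta_{kl}$;
\item $HQ\theta=QD\theta+o(1)$;
\item $\Gamma Q\theta=2\sum_k\gamma_k^{1/2}\theta(t_k)\varphi_k+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the standard construction of reflected Gaussian beams; see \cite{R}, \cite[Chapter 2]{KKL} or \cite{KS}. On a thin tube around the slightly prolonged chord $t_k\le s\le t_{k+1}$ it gives a function
$$B_k=h^{-(n-1)/4}e^{i\Theta_k/h}\alpha_k,$$
where $\alpha_k$ is a classical amplitude, with the following properties.
\begin{itemize}
\item On the chord, $\Theta_k=s$ and $\nabla\Theta_k$ is the velocity. The function $\operatorname{Im}\Theta_k$ is comparable to the squared distance from the chord. In $M$ we have $(\Delta-\lambda^2)B_k=O(h^\infty)$.
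\item On $\pM$ near $y_k$ we have $\Theta_{k-1}=\Theta_k$, and $B_{k-1}+B_k$ satisfies the boundary condition up to $O(h^\infty)$.
\item On $\pM$ near $y_0$, $\Theta_0$ is the phase of $c_z$.
\end{itemize}
If a chord crosses itself, the tube is immersed and we sum over its sheets.

By the transport equation, $|B_k|^2$ converges weakly to a constant multiple of arc length on the chord. By the boundary condition and the law of reflection, the constant does not depend on $k$, and we normalize it to be $1$. Put $\kappa_k=(1-|\eta_k|^2)^{1/2}$. On $\pM$ near $y_k$ we then have
$$\|B_k\|^2\to\kappa_k^{-1},\qquad h\,d_nB_k=-i\kappa_kB_k+o(1),\qquad h\,d_nB_{k-1}=i\kappa_kB_{k-1}+o(1).$$
Using the boundary values near $y_k$ only, define
\begin{equation}\label{eq:phik}
\varphi_k=-i\gamma_k^{1/2}B_k\ \ \text{(Dirichlet)},\qquad \varphi_k=i\gamma_k^{1/2}h\,d_nB_k\ \ \text{(Neumann)}.
\end{equation}
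In both cases $\|\varphi_k\|\to1$, and $\Gamma(B_{k-1}+B_k)=2\gamma_k^{1/2}\varphi_k+o(1)$ near $y_k$. After multiplying all the beams by one unimodular constant, $\varphi_0=c_z+o(1)$.

Let $s_k=\operatorname{Re}\Theta_k$ and consider the finite sum $\sum_k\theta(s_k)B_k$. Its Dirichlet value, or its value of $h\,d_n$ in the Neumann case, is a function $q$ of size $O(h)$ in the semiclassical Sobolev space $H_h^2(\pM)$. Define $Q\theta$ by subtracting $\psi(r/h)q$, respectively adding $(r/h)\psi(r/h)q$, where $\psi\in C_c^\infty(\R)$ equals $1$ near $0$. Then $Q\theta$ satisfies the boundary condition. The correction does not affect $\Gamma$, and both it and its image under $H$ are $O(h^{1/2})$. This gives (iii).

Since $\nabla s_k\cdot\nabla\Theta_k=1$ on the chord,
$$H\big(\theta(s_k)B_k\big)=-h\,\theta'(s_k)\nabla s_k\cdot\nabla B_k+O(h)=-i\theta'(s_k)B_k+o(1),$$
which gives (ii). Finally, the trajectory does not meet itself in phase space, and the beams have mass $O(\delta)$ within distance $\delta$ of $\pM$. Hence different beams, and different sheets of one beam, are asymptotically orthogonal. So are the $\varphi_k$, because the $z_k$ are distinct. This gives (i).
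\end{proof}

\subsection{The action of a spectral window}

For a family $v=v_h\in L^2(M)$ and $\theta\in L^2(\R)$, write $v\lto\theta$ if
$$\limsup_{h\to0}\|v-Q\theta_1\|\longrightarrow0\quad\text{as }\theta_1\to\theta\text{ in }L^2(\R),\ \theta_1\in C_c^\infty(\R).$$
For $\phi=\phi_h\in L^2(\pM)$ and $c\in\ell^2(\ZZ)$, define $\phi\lto c$ in the same way, using finite sums $\sum c_k'\varphi_k$ with $c'\to c$. By Lemma~\ref{lem:beams}(i), these relations are linear and inner products pass to the limit. If a uniformly bounded family of operators corresponds to a bounded operator on a dense set of limits, then it does so on all limits.

\begin{proposition}\label{prop:main}
Let $f$ be a window function and let $A\in\Psi$ have principal symbol $a$. Then, for each $k$,
$$AK_f\varphi_k\ \lto\ \Big(4\,a(z_l)\,\gamma_l^{1/2}\gamma_k^{1/2}\,\check f(t_l-t_k)\Big)_{l\in\ZZ}.$$
The same holds for any family that differs from $\varphi_k$ by $o(1)$ and has wave front set in $\{z_k\}$.
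\end{proposition}

\begin{proof}
\emph{Step 1: if $v\lto\theta$, then $f(P-\lambda)v\lto f(D)\theta$.} For nonreal $\zeta$ we have $(H-\zeta)Q\theta_1\lto(D-\zeta)\theta_1$, and $(D-\zeta)C_c^\infty$ is dense in $L^2(\R)$. Hence $(H-\zeta)^{-1}v\lto(D-\zeta)^{-1}\theta$. By the Stone--Weierstrass theorem, $f(H)v\lto f(D)\theta$ for $f\in C_c(\R)$, and for such $f$ we have $\|f(H)-f(P-\lambda)\|\to0$. For a general window function, choose $f_1,f_2\in C_c(\R)$ with $|f-f_1|\le f_2$ and $\|f_2(D)\theta\|$ arbitrarily small. This is possible because $D$ has no eigenvalues. The claim follows, since $\|(f-f_1)(P-\lambda)v\|\le\|f_2(P-\lambda)v\|\to\|f_2(D)\theta\|$.

\emph{Step 2: we have}
\begin{equation}\label{eq:source}
f(P-\lambda)\Gamma^*\varphi_k\ \lto\ 2\gamma_k^{1/2}\,\check f(\cdot-t_k).
\end{equation}
Take $\theta\in C_c^\infty(\R)$ equal to $1$ near $t_k$. Let $v=\sum_{l\ge k}\theta(s_l)B_l$, corrected as above at the reflections $l>k$. Let $v'=(\Delta-\lambda^2)v/(2\lambda)$, computed in the interior. With $1_+=1_{(t_k,\infty)}$, the proof of Lemma~\ref{lem:beams} gives $v\lto1_+\theta$ and $v'\lto1_+D\theta$.

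The boundary condition for $v$ fails only through the term $\theta(s_k)B_k$ near $y_k$, and there this term is $B_k+O(h^\infty)$. By Green's formula and \eqref{eq:phik}, for either boundary condition,
$$\langle v',u_j\rangle-\langle v,Hu_j\rangle=\frac{i}{2\gamma_k^{1/2}}\big\langle\varphi_k+O(h^\infty),\Gamma u_j\big\rangle,$$
with an error function independent of $j$. Multiply by $f(\lambda_j-\lambda)u_j$ and sum. Since $Hf(P-\lambda)=(P-\lambda)f(P-\lambda)+O(h)$, Step 1 gives
$$\frac{i}{2\gamma_k^{1/2}}f(P-\lambda)\Gamma^*\varphi_k\ \lto\ f(D)\big(1_+D\theta-D(1_+\theta)\big)=i\,f(D)\delta_{t_k}.$$
This is \eqref{eq:source}.

\emph{Step 3.} Now write $v$ and $\theta$ for the two sides of \eqref{eq:source}. Then $\theta\in H^1(\R)$, and Step 2 applied to $\tau f(\tau)$ gives $Hv\lto D\theta$. By Lemma~\ref{lem:trace}, for $\theta_1\in C_c^\infty(\R)$,
$$\limsup_{h\to0}\|A\Gamma(v-Q\theta_1)\|\le C\|\theta-\theta_1\|_{H^1}.$$
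By Lemma~\ref{lem:beams}(iii), $A\Gamma Q\theta_1\lto\big(2a(z_l)\gamma_l^{1/2}\theta_1(t_l)\big)_l$. The function $\ell$ is bounded below on compact subsets of $Z$, so the times $t_l$ with $a(z_l)\ne0$ are uniformly separated. The last sequence therefore depends continuously in $\ell^2$ on $\theta_1\in H^1$. Letting $\theta_1\to\theta$ proves the formula.

For the last assertion, the difference of the two families is fixed by some cutoff $\chi$ up to $O(h^\infty)$, and $AK_f\chi$ is uniformly bounded.
\end{proof}

\section{Proofs of Theorems~\ref{thm:law}, \ref{thm:notunitary} and \ref{thm:inverse}}

We use the standard rank inequality: a perturbation of rank $q$ changes the number of eigenvalues, or singular values, above any level by at most $q$.

\subsection{Proof of Theorem~\ref{thm:law}}

We begin with the classical side, and allow any real measurable $b$ in \eqref{eq:G}. Suppose first that $b$ is bounded and that $\ell$ is bounded below on $\{b\ne0\}$. The relevant times are then separated, so $G_z$ is bounded on $\ell^2(\ZZ)$, uniformly in $z$, by the Plancherel--P\'olya inequality. Let $\pi_m$ be the projection on the indices $1,\dots,m$. The decay $|G_z(k,l)|\le C/|t_k-t_l|$ gives $\|(1-\pi_m)G_z\pi_m\|_{HS}^2=O(\log m)$. Hence, for integers $p\ge1$,
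$$\tr(\pi_mG_z\pi_m)^p=\sum_{k=1}^mG_{z_k}^p(0,0)+o(m).$$
By Birkhoff's theorem $\nu_z$ exists almost everywhere, and
\begin{equation}\label{eq:moments}
\int_Z\int s^p\,d\nu_z(s)\,d\mu(z)=\int_ZG_z^p(0,0)\,d\mu(z).
\end{equation}
For general $b$, replace it by zero outside an increasing sequence of compact sets $E$ on which it is bounded and whose measures tend to $1$. This changes a proportion $\overline{1_{Z\setminus E}}(z)$ of the rows and columns, and that proportion tends to $0$ almost everywhere. By the rank inequality $\nu_z$ exists, and it is the limit of the truncated laws.

On the quantum side, suppose first that $A\in\Psi$. Let $f=1_{[-w,0]}$ and $X=AK_fA^*=AU_\lambda U_\lambda^*A^*$. By Lemma~\ref{lem:trace}, $X$ is uniformly bounded. We have $A^*\varphi_k=a(z_k)\varphi_k+o(1)$ and $\check f(t)=e^{-iwt/2}\sin(wt/2)/(\pi t)$. So Proposition~\ref{prop:main} gives
$$X\varphi_k\ \lto\ \big(e^{-iw(t_l-t_k)/2}\,G_z(l,k)\big)_{l\in\ZZ}.$$
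The matrix on the right is conjugate to $G_z$ by a diagonal unitary matrix. Iterating, we find that for almost every $z$
\begin{equation}\label{eq:local}
\langle X^pc_z,c_z\rangle\longrightarrow G_z^p(0,0).
\end{equation}

Take $\psi\in C_c^\infty(Z)$ equal to $1$ near the microsupport of $A$, and let
$$I=(2\pi h)^{1-n}\int\psi(z)\langle\cdot,c_z\rangle c_z\,dy\,d\eta .$$
This is the anti-Wick quantization of $\psi$, so $\|(1-I)A\|\to0$; see \cite[Chapter 13]{Zw}. With Lemma~\ref{lem:trace} this gives $\|(1-I)X^p\|\to0$. As $X$ has rank at most $d_\lambda\sim(2\pi h)^{1-n}\vol(Z)$, we get $\tr X^p=\tr(IX^p)+o(d_\lambda)$. By \eqref{eq:local} and dominated convergence,
$$d_\lambda^{-1}\tr X^p\longrightarrow\int_ZG_z^p(0,0)\,d\mu .$$
In view of \eqref{eq:moments}, this proves the theorem when $A\in\Psi$.

In general we apply this case to $\chi A$, where $\chi$ is a cutoff equal to $1$ on $[0,1-\delta]$. By Weyl's law on $\pM$, the rank of $(1-\chi)AU_\lambda$ is at most $(C\delta+o(1))d_\lambda$. On the classical side, passing from $a$ to $\chi(|\eta|^2)a$ changes a proportion of the rows and columns whose mean is at most $C\delta$. The rank inequality completes the proof as $\delta\to0$. \qed

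\subsection{Proof of Theorem~\ref{thm:notunitary}}

Suppose that $\nu_{a,w_0}=\delta_1$, so that $\nu_z=\delta_1$ almost everywhere. Fix a compact $E\subset Z$, and consider the principal submatrix of $G_z-1$ with indices $1\le k\le m$ such that $z_k\in E$. It is uniformly bounded. By interlacing, it has $o(m)$ eigenvalues outside any neighbourhood of $0$. Its squared Hilbert--Schmidt norm is therefore $o(m)$.

Applying Birkhoff's theorem and exhausting $Z$, we get $G_z(0,0)=1$ and $G_z(0,1)=0$ almost everywhere. Thus $b\ne0$ and $\sin(w_0\ell/2)=0$, so $\ell\ge\ell_0:=2\pi/w_0$ almost everywhere. By \eqref{eq:santalo}, $\ell=\ell_0$ almost everywhere.

Embed $M$ in a closed manifold. Let $F(y,\eta)$ be the point reached at time $\ell_0$ by the geodesic that enters $M$ at $(y,\eta)$. Then $F$ is smooth on $Z$. Near almost every $z$, the map $\beta$ is smooth, $\ell\equiv\ell_0$, and $F$ is the base point of $\beta$. The first variation formula
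$$d\ell=\beta^*(\eta\,dy)-\eta\,dy$$
shows that $\beta$ preserves $\eta\,dy$ there. It therefore preserves the vertical vector field $\eta\cdot\partial_\eta$. Hence $\eta\cdot\partial_\eta F=0$ on a dense set, and so everywhere, and $F$ does not depend on $\eta$.

Reversing the first chord now gives $y_0=F(y_1,-\eta_1)=F(y_1,\eta_1)=y_2$. So $\beta^2$ preserves both base points and the form $\eta\,dy$, and is the identity almost everywhere. This contradicts our standing assumption. \qed

\subsection{Proof of Theorem~\ref{thm:inverse}}

For $f$ supported in $[-w,0]$, and $\lambda$ in the given sequence, $K_f$ is the same for the two manifolds. By Proposition~\ref{prop:main}, for almost every $z$ and all $A\in\Psi$,
$$\|AK_fc_z\|^2\longrightarrow16\,\gamma(z)\sum_l|a(z_l)|^2\gamma(z_l)\,|\check f(t_l)|^2 .$$
The data thus determine the atomic measure $\sum_l|\check f(t_l)|^2\delta_{z_l}$ on $Z$. Take $f(\tau)=e^{-is\tau}1_{[-w,0]}(\tau)$ with $s\in\R$. As a function of $s$, the mass at $z_l$ has a unique maximum, at $s=t_l$. So the data determine the set of pairs $(z_l,t_l)$. The pair with the least positive time is $(\beta z,\ell(z))$. \qed

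\section{Proofs of Theorem~\ref{thm:rank} and Corollary~\ref{cor:erg}}\label{sec:rank}

\subsection{Vandermonde determinants}

Let $N$ be a positive integer. For a finite set $X\subset\R/N\ZZ$ put
$$S_X=\big(S(t-t')\big)_{t,t'\in X},\qquad S(t)=\frac1N\sum_{p=0}^{N-1}e^{2\pi ipt/N}.$$
This matrix is positive semidefinite, has unit diagonal, and has rank at most $N$. By the inequalities of Fischer and Hadamard,
\begin{equation}\label{eq:fischer}
\det S_Y\le\det S_X\quad\text{if }X\subset Y.
\end{equation}
Define the number variance
$$V_X(\tau)=\frac1N\int_0^N\big(|X\cap[t,t+\tau)|-\tau\big)^2dt .$$
For the lattice $\ZZ/N\ZZ$ it equals $V_0(\tau)=\{\tau\}(1-\{\tau\})$, where $\{\tau\}$ is the fractional part.

\begin{lemma}\label{lem:energy}
If $|Y|=N$, then
$$-\frac1N\log\det S_Y=\int_0^{N/2}\big(V_Y(\tau)-V_0(\tau)\big)\,W_N(\tau)\,d\tau,\qquad W_N(\tau)=\frac{(\pi/N)^2}{\sin^2(\pi\tau/N)}.$$
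The integrand is nonnegative. If $Y$ is $\delta$-separated with $\delta\le1$, it vanishes for $\tau<\delta$.
\end{lemma}

\begin{proof}
Let $x$ run over the distances between ordered pairs of distinct points of $Y$. Vandermonde's formula gives $\det S_Y=N^{-N}\prod2\sin(\pi x/N)$. For $0<x\le N/2$ and $\tau\le N/2$,
$$-\log\sin\frac{\pi x}N=\int_0^{N/2}(\tau-x)_+W_N(\tau)\,d\tau,\qquad \sum(\tau-x)_+=N\big(V_Y(\tau)+\tau^2-\tau\big).$$
The first identity is checked by differentiating twice in $x$, and the second by expanding the square in $V_Y$. Combine them and subtract the same formula for the lattice, whose determinant is $1$.

For the last two assertions, note that an integer-valued random variable with mean $\tau$ has variance at least $V_0(\tau)$. Equality holds if it takes only the values $0$ and $1$.
\end{proof}

Note that $\tau^{-2}\le W_N(\tau)\le3\tau^{-2}$ on $(0,N/2]$, and that $W_N(\tau)\to\tau^{-2}$ locally uniformly as $N\to\infty$. The next lemma modifies a set so that it has no fluctuations on scales above $T$.

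\begin{lemma}\label{lem:surgery}
Let $X$ be $\delta$-separated with $\delta\le1$, and let the integer $T$ divide $N$. Put $J_i=[iT,(i+1)T)$ and $\xi_i=|X\cap J_i|-T$. There is a $\delta/4$-separated set $Y$ with exactly $T$ points in each $J_i$, obtained by deleting $\xi_i$ points from $J_i$ if $\xi_i\ge0$ and inserting $|\xi_i|$ points otherwise, such that for every interval $J\subset J_i$
$$\big||Y\cap J|-|X\cap J|\big|\le C_\delta\big(1+|J|\,|\xi_i|/T\big).$$
\end{lemma}

\begin{proof}
If $\xi_i>0$, delete the points of $X\cap J_i$ of ranks $\lceil j(T+\xi_i)/\xi_i\rceil$, $1\le j\le\xi_i$. At most $1+|X\cap J|\,\xi_i/(T+\xi_i)$ of these lie in $J$, and $|X\cap J|\le1+|J|/\delta$.

If $\xi_i<0$, cut $J_i$ into $|\xi_i|$ equal intervals, which have length at least $1$. Insert their midpoints, each moved by at most $\delta/4$ so as to be at distance at least $\delta/4$ from $X$.
\end{proof}

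\subsection{Proof of Theorem~\ref{thm:rank}}

Fix an ergodic component $\mu'$ of $\mu$. We may assume that $\bar\ell=\int\ell\,d\mu'<\infty$. Let $E\subset Z$ be a measurable set on which $\ell$ is bounded below. Choose the origin of time according to the suspension of $\mu'$. The numbers $wt_k/2\pi$ with $z_k\in E$ then form a stationary, ergodic, separated point process $\mathcal X$ on $\R$, of intensity
$$\varrho=\frac{2\pi\mu'(E)}{w\bar\ell}.$$
For $b=1_E$, the nonzero part of $G_z$ is $2w/\pi$ times the \emph{sine matrix}
$$\Big(\frac{\sin\pi(t-t')}{\pi(t-t')}\Big)_{t,t'\in\mathcal X}.$$

Let $X$ be $\mathcal X\cap[0,N)$ with its last point removed, so that $X$ is separated in $\R/N\ZZ$. After conjugation by a diagonal unitary matrix, the entries of $S_X$ are $\sin(\pi x)/(N\sin(\pi x/N))$ with $x=t-t'$. They differ from those of the sine matrix by $O\big(1/(1+N-|x|)\big)$. So the squared Hilbert--Schmidt distance between the two matrices is $O(\log N)$. By the first part of the proof of Theorem~\ref{thm:law}, the eigenvalue counting measures of both matrices, divided by $N$, converge almost surely to the same nonrandom measure $\mathfrak n$. We claim that
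\begin{equation}\label{eq:nyquist}
\mathfrak n((0,\infty))=\min(\varrho,1).
\end{equation}

The upper bound holds because $S_X$ has rank at most $\min(|X|,N)$. For the lower bound, fix $T$, let $N$ be a multiple of $T$, and take $Y$ from Lemma~\ref{lem:surgery}. Then $V_Y\le4T^2$. Put $X'=X\cap Y$. By \eqref{eq:fischer} and Lemma~\ref{lem:energy},
$$\det S_{X'}\ge\det S_Y\ge e^{-C_TN}.$$
Since $\tr S_{X'}\le N$, at most $(C_T+1)N/\log(1/\eps)$ eigenvalues of $S_{X'}$ lie below $\eps$. Moreover $|X'|=\sum_i\min(|X\cap J_i|,T)$. By interlacing and taking expectations,
$$\mathfrak n([\eps,\infty))\ge\EE\min\Big(\frac{|\mathcal X\cap[0,T)|}T,\,1\Big)-\frac{C_T+1}{\log(1/\eps)}.$$
Letting $\eps\to0$ and then $T\to\infty$, we obtain \eqref{eq:nyquist} from the ergodic theorem.

One reflection takes $w\bar\ell/2\pi$ units of the rescaled time on average. So for $b=1_E$ we have shown that
$$\nu_z((0,\infty))=\min\big(\overline{1_E}(z),\,w\bar\ell(z)/2\pi\big).$$
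Now let $a$ be a weight, and take $E=\{|a|\ge\delta,\ |\eta|\le1-\delta\}$. On $E$ the function $|b|$ is bounded above and below. Replacing $1_E$ by $b1_E$ thus changes each eigenvalue by a bounded factor, and does not change $\nu_z((0,\infty))$. Replacing $b1_E$ by $b$ affects a proportion of the rows and columns that tends to $0$ with $\delta$. We conclude by the rank inequality and integration in $z$. \qed

\begin{example}[The unit disc]
Here $\bar\ell=\ell=2\sqrt{1-\eta^2}$ and $w_0=4$, so
$$r(1,w_0)=\int_0^1\min\Big(1,\frac4\pi\sqrt{1-\eta^2}\Big)d\eta\approx0.885 .$$
The formula has a simple meaning in this case. The Dirichlet traces are multiples of $e^{ik\theta}$, one for each zero of the Bessel function $J_{|k|}$. Near $\lambda$ these zeros have spacing close to $2\pi/\ell$, with $\eta=k/\lambda$. A window of width $w$ therefore contains the mode $k$ with frequency $\min(1,w\ell/2\pi)$. At the critical width, some modes near normal incidence occur twice, while many modes near glancing are missing.
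\end{example}

\subsection{Proof of Corollary~\ref{cor:erg}}

If the flow is ergodic, then almost every geodesic meets $\pM$ and $\beta$ is ergodic. So $\bar\ell=2\pi/w_0$ and $\overline{1_E}=\mu(E)$ for every measurable $E$, and Theorem~\ref{thm:rank} gives the formula.

Conversely, assume the formula. Taking $a=1$ and $w=w_0$ gives $\bar\ell\ge2\pi/w_0$ almost everywhere. By \eqref{eq:santalo}, equality holds and almost every geodesic meets $\pM$. Every nonempty open set $E\subset Z$ equals $\{a\ne0\}$ for some weight $a$. Taking $w=w_0\mu(E)$ gives
$$\int_Z\min\big(\overline{1_E},\mu(E)\big)\,d\mu=\mu(E),$$
so $\overline{1_E}=\mu(E)$ almost everywhere. Hence $\beta$ is ergodic, and so is the flow. \qed

\section{Proof of Theorem~\ref{thm:dyson}}

\subsection{A variational formula}

The regularized determinant of $S_X$ is described, up to a bounded error per point, by a log-gas in which any point may be relocated at a cost $\log(1/\eps)$.

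\begin{lemma}\label{lem:var}
Let $0<\eps<1$ and $R=\log(1/\eps)$. Then
$$-\log\det(\eps+S_X)=\inf_{|Y|=N}\big(-\log\det S_Y+R\,|X\setminus Y|\big)+O(N+|X|),$$
with an absolute implied constant.
\end{lemma}

\begin{proof}
We have
$$\det(\eps+S_X)=\sum_{X'\subset X}\eps^{|X\setminus X'|}\det S_{X'}.$$
Keeping only the term $X'=X\cap Y$ and using \eqref{eq:fischer} gives one inequality.

For the other, there are $2^{|X|}$ terms, and those with $|X'|>N$ vanish. Let $|X'|=N-m$. Since $S(t-t')$ is the kernel of a projection of rank $N$ on $L^2(\R/N\ZZ)$, the Dyson--Mehta integration formula \cite{Me} gives
$$\det S_{X'}=\frac1{m!}\int_{[0,N)^m}\det S_{X'\cup\{y_1,\dots,y_m\}}\,dy\le e^N\sup_{Y\supset X',\ |Y|=N}\det S_Y .$$
For such $Y$ we have $|X\setminus X'|\ge|X\setminus Y|$.
\end{proof}

\subsection{The regularized determinant}

We use the process $\mathcal X$ of Section~\ref{sec:rank} with $E=Z$ and $w=w_0$, so that $\varrho=1$. Put $V(\tau)=\EE(n_\tau-\tau)^2$. By \eqref{eq:diff} and separation, $V(\tau)\le C(1+\tau)$ for all $\tau$, and $\EE(n_\tau-\tau)^4\le C\tau^2$ for $\tau\ge1$. Let
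$$\Phi(R)=-\int\log(s+e^{-R})\,d\mathfrak n(s)=-\lim_{N\to\infty}\frac1N\,\EE\log\det(e^{-R}+S_X).$$
The second equality follows from the Hilbert--Schmidt comparison in Section~\ref{sec:rank} and the boundedness of the sine matrix. We shall prove that
\begin{equation}\label{eq:Phi}
\Phi(R)=\int_1^{R^2}\frac{V(\tau)}{\tau^2}\,d\tau+O(1),\qquad R\to\infty.
\end{equation}
Changing the upper limit by a bounded factor changes the integral by $O(1)$. Below, $N\to\infty$ with $R$ fixed. The effects of the removed point, and of intervals of bounded length that wrap around the circle, vanish in this limit.

\emph{Upper bound.} Take $T=\lceil R^2\rceil$, let $N$ be a multiple of $T$, and take $Y$ from Lemma~\ref{lem:surgery}. Since $\EE\xi_i^2\le CT$,
$$N^{-1}R\,\EE|X\setminus Y|\le CR/\sqrt T=O(1).$$
An interval of length $\tau\in[1,T]$ meets at most two of the $J_i$. By Lemma~\ref{lem:surgery} and Minkowski's inequality,
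$$\big(\EE V_Y(\tau)\big)^{1/2}\le V(\tau)^{1/2}+C\big(1+\tau/\sqrt T\big).$$
Hence $\EE V_Y(\tau)\le V(\tau)+C(\tau^{1/2}+\tau^{3/2}T^{-1/2})$. The error term contributes $O(1)$ when integrated against $\tau^{-2}$ over $[1,T]$.

The function $|Y\cap[0,t)|-t$ is $N$-periodic and vanishes at the multiples of $T$. By Lemma~\ref{lem:surgery} its second moment is $O(T)$. So $\EE V_Y(\tau)\le CT$ for all $\tau$, and the range $\tau\ge T$ contributes $O(1)$ in Lemma~\ref{lem:energy}. The range $\tau\le1$ also contributes $O(1)$, because $Y$ is separated. Lemma~\ref{lem:var} now gives the upper bound in \eqref{eq:Phi}.

\emph{Lower bound.} Take $T=(R/16)^2$, and let $Y$ be any set of $N$ points. For $1\le\tau\le T$ put
$$x(t)=|X\cap[t,t+\tau)|-\tau,\qquad y(t)=|Y\cap[t,t+\tau)|-\tau,\qquad L=(T\tau)^{1/4}.$$
Let $x_L$ be $x$ truncated to $[-L,L]$. Then
$$y^2\ge2x_Ly-x_L^2\ge x_L^2-2L|x-y|\ge x^2-L^{-2}x^4-2L|x-y| .$$
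Moreover $\int_0^N|x-y|\,dt\le\tau|X\triangle Y|$, and $|X\triangle Y|=2|X\setminus Y|+N-|X|$. Average the inequality over $t$, and integrate against $\tau^{-2}$ over $[1,T]$. Since $\int_1^T2L\tau^{-1}d\tau\le8\sqrt T=R/2$, Lemma~\ref{lem:energy} yields
\begin{multline*}
\frac1N\big(-\log\det S_Y+R\,|X\setminus Y|\big)\\
\ge\int_1^T\Big(V_X(\tau)-\frac1{\sqrt{T\tau}}\cdot\frac1N\int_0^Nx^4\,dt\Big)\frac{d\tau}{\tau^2}-\frac14-\frac R2\Big|1-\frac{|X|}N\Big| .
\end{multline*}
The right side does not depend on $Y$. Take expectations and let $N\to\infty$. The last term tends to $0$, and the fourth moment contributes at most $CT^{-1/2}\int_1^T\tau^{-1/2}d\tau=O(1)$. With Lemma~\ref{lem:var}, this proves \eqref{eq:Phi}.

\subsection{Conclusion of the proof}

By ergodicity, $\nu_z=\nu_{a,w_0}$ almost everywhere. The matrix $G_z$ is the sine matrix multiplied on both sides by the diagonal matrix with entries $\delta_k=(2w_0/\pi)^{1/2}b(z_k)$. Expanding in principal minors, we see that this multiplication changes $\log\det(e^{-R}+\cdot)$, on the indices $1,\dots,m$, by at most $\sum_{k\le m}|\log\delta_k^2|$. This is $O(m)$, because $\log|b|$ is integrable.

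The traces of the weighted matrices are also $O(m)$, because $b^2$ is integrable. So $\log(s+e^{-R})$ is uniformly integrable with respect to their eigenvalue distributions, and $\int s\,d\nu_{a,w_0}<\infty$. Therefore
$$-\int\log(s+e^{-R})\,d\nu_{a,w_0}(s)=\Phi(R)+O(1).$$
Put $\mathcal L(R)=\int_0^Rp(e^{-x})\,dx$. By Fubini's theorem and \eqref{eq:Phi},
\begin{align*}
\mathcal L(R)&=\int\min\Big(R,\frac12\log^+\frac1s\Big)\,d\nu_{a,w_0}(s)\\
&=\frac12\Phi(2R)+O(1)=\frac12\int_1^{R^2}\frac{V(\tau)}{\tau^2}\,d\tau+O(1).
\end{align*}
Since $V(\tau)\sim\sigma^2\tau$, we obtain $\mathcal L(R)\sim\sigma^2\log R$. With $R=\log(1/\eps)$, this is the second assertion of the theorem.

The same formula gives $\mathcal L(R)-\mathcal L(R/2)\le C$. For a sufficiently large fixed $K$, it also gives $\mathcal L(KR)-\mathcal L(R)\ge1$ for all large $R$. As $p(e^{-x})$ is nonincreasing in $x$, we conclude that
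$$\frac1{KR}\le p(e^{-R})\le\frac{2C}R .$$
This is the first assertion. \qed

\end{document}
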